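\documentclass[11pt,oneside]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}

\title{Undefinability without truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

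\begin{document}
\maketitle

\section{Introduction}

Suppose that we add a predicate $G$ to the language of Peano Arithmetic ($\PA$), extend the induction scheme to it, and look for one more axiom which guarantees that $G$ is not definable in the underlying model. There is a standard solution: the axiom says that $G$ is a compositional truth predicate, and Tarski's theorem does the rest. Truth is also the standard tool for replacing an infinite list of axioms with a single one, namely the statement that everything on the list is true. Both uses have a side effect. A nonstandard model with an inductive truth predicate is recursively saturated, so many models, among them all nonstandard prime models, cannot be expanded in this way.

We ask whether truth is really needed for these two tasks. For recursive saturation itself it is needed, by a result of Kossak \cite[Theorem 2.4]{kossak}:

\begin{theorem}\label{th_kossak}
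Let $V$ be a theory in a countable language which contains $\PA$ and the full induction scheme for that language. If the arithmetical part of every nonstandard model of $V$ is recursively saturated, then every nonstandard model of $V$ has a definable partial satisfaction class.
\end{theorem}

Łełyk and Wcisło \cite{lw} proved a version of this theorem without induction for the new symbols. They also found several other model-theoretic properties which a theory can impose only by defining a truth-like predicate. They do not treat the property of undefinability, which is the subject of Kossak's 1995 problem on a converse to Tarski's theorem \cite{kossak}. To our knowledge this problem has remained open. We state it in our own terms.

\begin{problem}\label{problem}
Let $\Phi$ be a sentence in the language of arithmetic with one new predicate $G$, consistent with $\PA$ and full induction. Suppose that $G$ is undefinable in $\M$ whenever $(\M,G)$ satisfies $\PA$, full induction and $\Phi$. Must every such nonstandard model $(\M,G)$ define a nonstandard satisfaction class?
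\end{problem}

It matters that $\Phi$ is a single sentence. A scheme can simply say that $G$ is undefinable, and Cohen generic subsets of countable models satisfy it \cite{simpson74}. Such generics give no counterexample to the problem, because a sentence true of a Cohen generic set is also true of some definable set (the argument goes back to Feferman \cite{feferman}).

We show that the answer is negative, and that it can fail in every model at once.

\begin{theorem}\label{th_intro}
There is a $\Pi_2$ sentence $\Phi$ in the language of arithmetic with a unary predicate $G$ such that:
\begin{enumerate}
\item $\PA+\Phi$ proves every instance of induction in the extended language;
\item in every model $(\M,G)$ of $\PA+\Phi$, the set $G$ is not definable in $\M$;
\item no model $(\M,G)$ of $\PA+\Phi$ defines a satisfaction predicate for $\M$;
\item every model of $\PA$ of countable cofinality, in particular every countable model, expands to a model of $\Phi$.
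\end{enumerate}
In items 2 and 3, parameters are allowed.
\end{theorem}

Truth is not needed for the second task either. For every r.e.\ extension $U$ of $\PA$, the sentence $\Phi$ can be chosen so that $\PA+\Phi$ proves $U$, items 1--3 hold, and every model of $U$ of countable cofinality expands to a model of $\Phi$ (Theorem \ref{th_main}). This should be compared with the finite axiomatizability theorem of Kleene \cite{kleene} and Craig and Vaught \cite{cv}. Their additional predicates include a satisfaction predicate and need not be inductive. Ours is inductive, and no satisfaction predicate can be defined from it.

Our method resembles the final construction of \cite{lw}. For a fixed $n$, that construction alternates steps which make a set $n$-generic with steps which code $\Th(\NN)$ into it, so that the coded information is out of reach of formulae of low complexity. The construction is then described by infinitely many axioms over $\PA$. We run such an alternating construction at all levels of the arithmetical hierarchy, and what we code at level $n$ is the object built at level $n+1$.

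The source of our method is Harrington's construction of a nonarithmetical $\Pi^0_2$ singleton in which $\Th(\NN)$ is not definable (\cite{harrington}; see \cite{gerdes, simpson16}). This is the closest earlier result, and it gives items 2 and 3 for the standard model alone. From it we take the tower of trees, each defined from a limit approximation to the next, together with the way in which genericity is used on such trees. What we add is the passage to arbitrary models. Paths must have nonstandard length, they must exist in models which are not recursively saturated, and they must be analysed before induction is known to hold for them. The skeletons of Definition \ref{def_trees} are designed for this purpose.

The paper is organised as follows. Section \ref{sec_prelim} fixes the terminology and recalls the computability theory which we use inside models of $\PA$. In Section \ref{sec_trees} we define the trees and prove two facts about their paths: they exist over models of countable cofinality (Proposition \ref{prop_exist}), and a path at one level yields a path at the next (Proposition \ref{prop_lift}). Section \ref{sec_main} contains the main theorem.

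In Section \ref{sec_limits} we show that a weak converse to Tarski's theorem does hold. A sentence which imposes undefinability always defines a function which no function definable in $\M$ bounds, whereas satisfaction corresponds to a function which bounds all of them. We also show that neither the complexity $\Pi_2$ nor the assumption on cofinality can be improved in general. Section \ref{sec_summary} collects the results and some questions.

\section{Preliminaries}\label{sec_prelim}

\subsection{Model-theoretic properties}

Throughout, $\Lang$ is the language $\Lang_{\PA}$ of arithmetic extended with finitely many relation symbols, possibly none. We write $\Lang_G$ for $\Lang$ with one more unary predicate $G$. The theory $\PA(\Lang)$ is $\PA$ together with induction for all $\Lang$-formulae. The classes $\Delta_0$, $\Sigma_n$ and $\Pi_n$ are defined as usual, with the new symbols allowed in atomic formulae. Unless we say otherwise, \emph{definable} means definable with parameters. A model has \emph{countable cofinality} if it has a cofinal subset of order type $\omega$.

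\begin{definition}\leavevmode
\begin{enumerate}
\item An $\Lang_G$-theory \emph{imposes undefinability} if in each of its models $(\M,G)$ the set $G$ is not definable in the $\Lang$-structure $\M$.
\item A \emph{satisfaction predicate} for an $\Lang$-structure $\M$ is a set $S\subseteq M^2$ such that for every standard $\Lang$-formula $\phi(x)$ and every $a\in M$, we have $S(\qcr{\phi},a)$ if and only if $\M\models\phi(a)$.
\end{enumerate}
\end{definition}

The second condition is the uniform disquotation scheme of \cite{lw}. Every nonstandard satisfaction class, full or partial, yields a satisfaction predicate.

\subsection{Computability in models of arithmetic}

Let $\M\models\PA(\Lang)$. The words \emph{finite}, \emph{computable} and \emph{r.e.} are used in the sense of $\M$. In particular, indices of machines may be nonstandard.

For a binary string $a$, let $W^a_i$ be the set of numbers below $|a|$ which the $i$-th oracle machine enumerates in $|a|$ steps with oracle $a$. This set can only grow when $a$ is extended. Let $a'$ be the string of length $|a|$ such that $a'(i)=1$ if and only if $i\in W^a_i$. For a definable set $A$, let $A\res s$ be its characteristic function below $s$, and put
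\[
W_i^A=\bigcup_s W_i^{A\res s},\qquad A'=\{i : i\in W_i^A\}.
\]
Let $A_0$ be the join of the relations in $\Lang\setminus\Lang_{\PA}$, and let $A_{n+1}=A_n'$ for $n\in\omega$. Each $A_n$ is defined by a fixed $\Lang$-formula. The following facts have their usual proofs, which go through in $\PA(\Lang)$; see \cite[Chapter I]{hp} for the formalisation.

\begin{fact}\label{fact_jump}
Let $A$ be definable in $\M$.
\begin{enumerate}
\item For every $m\in M$ and all sufficiently large $s\in M$, the string $(A\res s)'$ agrees with $A'$ below $m$.
\item Sets r.e.\ in $A$ are computable in $A'$, uniformly in their indices. The set $A'$ is r.e.\ in $A$, and its complement is not.
\item Every definable set is r.e.\ in some $A_n$. Given a $\Pi_{n+1}$ sentence $\psi$ of $\Lang$, one can compute $q\in\omega$ such that $\PA(\Lang)\vdash\psi\leftrightarrow q\notin A_{n+1}$.
\end{enumerate}
\end{fact}

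\begin{convention}\label{conv_U}
We fix an r.e.\ $\Lang$-theory $U\supseteq\PA(\Lang)$ and a primitive recursive sequence $(q_n)$ such that $U$ is equivalent to
\[
\PA(\Lang)+\{q_n\notin A_{n+1} : n\in\omega\}.
\]
To obtain such a sequence, enumerate the axioms of $U$ slowly enough and apply Fact \ref{fact_jump}(3). At steps where no axiom is ready, let $q_n$ be an index of the machine which enumerates nothing.
\end{convention}

A \emph{node} is a finite sequence of numbers, identified with its code. We write $\sigma\subseteq\rho$ when $\sigma$ is an initial segment of $\rho$, and $0^k$ for the sequence of $k$ zeros. We choose the coding so that $\sigma\geq|\sigma|$ and $\langle\sigma,t\rangle>\max\{|\sigma|,t\}$. A \emph{tree} is a set of nodes closed under initial segments.

\begin{definition}
A \emph{path} through a tree $T\subseteq M$ is a set $X\subseteq T$ of pairwise comparable nodes which contains a node of length $l$ for every $l\in M$.
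\end{definition}

A path is closed under initial segments. We do not assume that it is definable, or that $(\M,X)$ satisfies any induction.

\section{A tower of trees}\label{sec_trees}

We shall define trees $T_n$, $n\in\omega$, with $T_n$ r.e.\ in $A_n$. A path through $T_n$ will consist of coding blocks and generic blocks. The coding blocks list longer and longer pieces of a path through $T_{n+1}$. The generic blocks decide, on $T_n$, the sets which are r.e.\ in $A_n$. Since $T_n$ has no access to $A_{n+1}$, it works with approximations, and it keeps all the nodes which were added by mistake.

\subsection{The construction}

\begin{definition}\label{def_trees}
We define finite trees $T(n,a)$, for all numbers $n$ and all binary strings $a$, by recursion on $|a|$. Put $T(n,\emptyset)=\{\emptyset\}$. Let $|a|=s$, and suppose that $T(m,b)$ is defined for all $m$ and all $b$ with $|b|\leq s$. The auxiliary notions in items 1--3 depend on $n$, which we suppress.
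\begin{enumerate}
\item Given a node $\sigma$ and a number $i$, look for the least $t\leq s$ such that some node of $T(n,a\res t)$ extends $\sigma$ and has an initial segment in $W_i^{a\res t}$. If $t$ exists, let $\delta^a_i(\sigma)$ be the least such node for this $t$. Otherwise let $\delta_i^a(\sigma)=\sigma$.

\item Define a map $\Gamma^a$ on all nodes by $\Gamma^a(\emptyset)=\emptyset$ and
\[
\Gamma^a(\tau\cat k)=(\delta^a_k\circ\dots\circ\delta^a_0)\bigl(\Gamma^a(\tau)\cat k\cat 0^k\bigr).
\]

\item The number $\langle\sigma,t\rangle$ is the \emph{$a$-certificate} of $\sigma$ if $t\leq s$ and $t$ is least with $\sigma\in T(n+1,a'\res t)$. A node $(k_0,\dots,k_r)$ is an \emph{$a$-skeleton} if there are nodes $\sigma_0\subseteq\dots\subseteq\sigma_{r-1}$ such that, for every $j<r$, we have $|\sigma_j|=k_j$ and $k_{j+1}$ is the $a$-certificate of $\sigma_j$. The empty node and all nodes of length one are $a$-skeletons.

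\item Let $\varepsilon\in\{0,1\}$. If $q_n\in W^a_{q_n}$, put $T(n,a\cat\varepsilon)=T(n,a)$. Otherwise $T(n,a\cat\varepsilon)$ is obtained by adding to $T(n,a)$ all initial segments of the nodes $\Gamma^a(\tau)\cat k$, where $\tau\leq s$ is an $a$-skeleton and $k\leq s$.
\end{enumerate}
\end{definition}

The value $T(n,a)$ is computed from a finite table of the values $T(m,b)$ with $|b|<|a|$ and $m\leq n+|a|$. Hence the definition is a single recursion, and it gives a provably total computable function in $\PA$.

Now fix $\M\models\PA(\Lang)$. For $n\in\omega$ put
\[
T_n=\bigcup_{s\in M}T(n,A_n\res s).
\]
In items 1--3 above, write $A_n$ for $a$, write $A_{n+1}$ for $a'$, and drop the bound $s$. This defines maps $\delta_{n,i}$ and $\Gamma_n$, the \emph{$n$-certificates} of nodes of $T_{n+1}$, and the set $S_n$ of \emph{$n$-skeletons}. Skeletons of either kind are strictly increasing sequences, and they form a tree. We say that the term $k_{j+1}$ of a skeleton \emph{certifies} $\sigma_j$. The first term $k_0$ is arbitrary and certifies nothing.

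\begin{lemma}\label{lem_basic}
Let $n\in\omega$.
\begin{enumerate}
\item $T_n$ is r.e.\ in $A_n$. The map $\Gamma_n$ and the set $S_n$ are computable in $A_{n+1}$.
\item Let $\tau$ be a node. For all sufficiently large $s$ and $a=A_n\res s$, we have $\Gamma^a(\tau)=\Gamma_n(\tau)$, and $\tau$ is an $a$-skeleton if and only if $\tau\in S_n$.
\item Let $\Gamma$ be $\Gamma_n$ or one of the maps $\Gamma^a$. Then $\Gamma$ is monotone and sends incomparable nodes to incomparable nodes. If $\Gamma(\tau)\cat k\subseteq\Gamma(\rho)$, then $\tau\cat k\subseteq\rho$. Moreover, $|\Gamma(\tau\cat k)|>k$.
\item Suppose that the last term of $\tau$ is at least $i$. Then either $\Gamma_n(\tau)$ has an initial segment in $W_i^{A_n}$, or no node of $T_n$ which extends $\Gamma_n(\tau)$ has one.
\item If $q_n\in A_{n+1}$, then $T_n$ is finite. Otherwise $\Gamma_n(\tau)\cat k\in T_n$ for all $\tau\in S_n$ and all $k$.
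\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, note that $A_{n+1}$ decides whether the search which defines $\delta_{n,i}(\sigma)$ succeeds. Whether a given number is an $n$-certificate is decided by a bounded computation with oracle $A_{n+1}$.

For item 2, fix $\sigma$ and $i$. If the search which defines $\delta_{n,i}(\sigma)$ succeeds at $t$, then $\delta_i^{A_n\res s}(\sigma)=\delta_{n,i}(\sigma)$ for all $s\geq t$. If it fails, this equality holds for all $s$. The claim about $\Gamma_n(\tau)$ follows by induction in $\M$ on the number of applications of the maps $\delta$. If all terms of $\tau$ are at most $m$, then for $s\geq m$ the property of being an $a$-skeleton depends only on $a'\res m$. So the second claim follows from Fact \ref{fact_jump}(1).

Item 3 follows from the inclusion $\Gamma(\tau)\cat k\cat 0^k\subseteq\Gamma(\tau\cat k)$. Indeed, if $\rho$ is incomparable with $\tau\cat k$, then $\Gamma(\rho)$ is incomparable with $\Gamma(\tau)\cat k$. If $\rho\subseteq\tau$, then $\Gamma(\rho)$ is shorter than $\Gamma(\tau)\cat k$.

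For item 4, observe that $\Gamma_n(\tau)$ extends $\delta_{n,i}(\sigma)$ for some $\sigma$. If some node of $T_n$ extends $\Gamma_n(\tau)$ and has an initial segment in $W_i^{A_n}$, then the search which defines $\delta_{n,i}(\sigma)$ succeeds. So $\delta_{n,i}(\sigma)$ has such an initial segment, and so does $\Gamma_n(\tau)$.

Finally, if $q_n\in A_{n+1}$, then from some stage on no nodes are added to $T_n$. Otherwise the second clause of Definition \ref{def_trees}(4) applies at every stage, and item 5 follows from item 2.
\end{proof}

\subsection{Paths}

Let $h\in M$ and $\sigma\in T_{n+1}$. We define $\sk_n^h(\sigma)=(k_0,\dots,k_r)$ as follows. Put $k_0=h$. As long as $k_j\leq|\sigma|$, let $k_{j+1}$ be the $n$-certificate of $\sigma\res k_j$. We stop at the first term $k_r$ which exceeds $|\sigma|$. Thus $\sk^h_n(\sigma)\in S_n$, and its last term is at least $\max\{h,|\sigma|\}$. The map $\sk^h_n$ is monotone. It is partial computable in $A_{n+1}$, with domain $T_{n+1}$.

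\begin{proposition}\label{prop_exist}
If $\M\models U$ has countable cofinality, then $T_0$ has a path.
\end{proposition}

\begin{proof}
Let $(h_n)_{n\in\omega}$ be cofinal in $\M$, and put $F_n=\Gamma_n\circ\sk_n^{h_n}$. Since $\M\models U$, we have $q_n\notin A_{n+1}$. Hence $F_n$ maps $T_{n+1}$ into $T_n$, by Lemma \ref{lem_basic}(5). By Lemma \ref{lem_basic}(3), $F_n$ is monotone and
\[
|F_n(\sigma)|\geq\max\{h_n,|\sigma|\}.
\]
For $m\in\omega$, let $\rho_m=(F_0\circ\dots\circ F_m)(\emptyset)$. Then $\rho_m\in T_0$ and $|\rho_m|\geq h_m$. Since $\emptyset\subseteq F_{m+1}(\emptyset)$, we also have $\rho_m\subseteq\rho_{m+1}$. The initial segments of the nodes $\rho_m$ form a path through $T_0$.
\end{proof}

The next proposition shows that every path through $T_n$ codes a path through $T_{n+1}$. We cannot decode it by recursion along the given path, because we have no induction for that path. The requirement $|\sigma_j|=k_j$ in the definition of a skeleton makes up for this. It guarantees that the certified nodes have cofinal lengths as soon as the terms are cofinal.

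\begin{proposition}\label{prop_lift}
Let $X$ be a path through $T_n$. Put
\[
Y=\{\tau\in S_n : \Gamma_n(\tau)\in X\},
\]
and let $X^+$ be the set of initial segments of the nodes certified by terms of members of $Y$. Then:
\begin{enumerate}
\item $q_n\notin A_{n+1}$;
\item $Y$ is a chain, and the terms of its members are cofinal in $\M$;
\item $X^+$ is a path through $T_{n+1}$;
\item there is $h\in M$ such that $\sk_n^h(\sigma)\in Y$ for all $\sigma\in X^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from Lemma \ref{lem_basic}(5), since a finite tree has no path. By Lemma \ref{lem_basic}(3), $Y$ is a chain closed under initial segments. It contains $\emptyset$.

\paragraph{Claim.} Every member of $Y$ has a proper extension in $Y$.

\medskip\noindent
Let $\tau\in Y$, and let $k$ be the number such that $\Gamma_n(\tau)\cat k\in X$. Choose $s_0$ such that the conclusion of Lemma \ref{lem_basic}(2) holds for both $\tau$ and $\tau\cat k$ at all $s\geq s_0$. Put $l=|\Gamma_n(\tau\cat k)|$.

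The tree $T(n,A_n\res s_0)$ is finite, so there is a node $\sigma\in X$ outside it with $|\sigma|>l$. This node is added to $T_n$ at some stage $s\geq s_0$. Thus, for $a=A_n\res s$, there are an $a$-skeleton $\rho$ and a number $k'$ such that $\sigma\subseteq\Gamma^a(\rho)\cat k'$. Since $|\sigma|>l$, we obtain
\[
\Gamma^a(\tau)\cat k=\Gamma_n(\tau)\cat k\subseteq\sigma\res l\subseteq\Gamma^a(\rho).
\]
By Lemma \ref{lem_basic}(3), $\tau\cat k\subseteq\rho$. Hence $\tau\cat k$ is an $a$-skeleton, and so $\tau\cat k\in S_n$. Moreover, $\Gamma_n(\tau\cat k)=\Gamma^a(\tau\cat k)$ is the initial segment of $\Gamma^a(\rho)$ of length $l$, which is $\sigma\res l\in X$. Therefore $\tau\cat k\in Y$, and the claim is proved.

\medskip
Suppose now that all terms of members of $Y$ are at most $b$. Then $Y$ is contained in the finite set $D$ of strictly increasing sequences with terms at most $b$. The lengths of the nodes $\Gamma_n(\tau)$, for $\tau\in D$, are bounded in $\M$. Choose $\sigma\in X$ longer than all of them. Then
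\[
Y=\{\tau\in D\cap S_n : \Gamma_n(\tau)\subseteq\sigma\}.
\]
So $Y$ is definable in $\M$ and bounded, and hence it has a longest member. This contradicts the claim and proves item 2.

By the claim, every term $k$ of a member of $Y$ is followed, in some member of $Y$, by a term which certifies a node of $T_{n+1}$ of length $k$. The certified nodes form a chain, since $Y$ is a chain of skeletons. By item 2 their lengths are cofinal. This proves item 3.

Finally, let $h$ be the common first term of the nonempty members of $Y$, and let $\sigma\in X^+$. Choose $\tau=(k_0,\dots,k_r)\in Y$ such that $k_r$ certifies an extension of $\sigma$. Then $k_r>|\sigma|$. Whenever $k_j\leq|\sigma|$, the node certified by $k_{j+1}$ is $\sigma\res k_j$. It follows that $\sk_n^h(\sigma)$ is an initial segment of $\tau$, so it belongs to $Y$.
\end{proof}

\section{Undefinability and satisfaction}\label{sec_main}

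Let $\Phi_U$ be the $\Lang_G$-sentence which says that $G$ is a path through $T_0$. Explicitly, it says that all members of $G$ belong to $T_0$, that any two of them are comparable, and that $G$ has a member of every length. Since $T_0$ is $\Sigma_1$-definable, $\Phi_U$ is a $\Pi_2$ sentence.

\begin{theorem}\label{th_main}
Let $U\supseteq\PA(\Lang)$ be an r.e.\ $\Lang$-theory. Then:
\begin{enumerate}
\item $\PA(\Lang)+\Phi_U$ proves $U$ and $\PA(\Lang_G)$.
\item $\PA(\Lang)+\Phi_U$ imposes undefinability.
\item If $(\M,G)\models\PA(\Lang)+\Phi_U$, then for no $n\in\omega$ is the complement of $A_{n+1}$ $\Sigma_{n+1}$-definable in $(\M,G)$. In particular, $(\M,G)$ defines no satisfaction predicate for $\M$.
\item Every model of $U$ of countable cofinality expands to a model of $\Phi_U$.
\end{enumerate}
\end{theorem}

Theorem \ref{th_intro} is the case $\Lang=\Lang_{\PA}$, $U=\PA$. We need three lemmas. For all of them, fix $(\M,G)\models\PA(\Lang)+\Phi_U$ and put
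\[
X_0=G,\qquad X_{n+1}=X_n^+\quad(n\in\omega).
\]
By Proposition \ref{prop_lift}, each $X_n$ is a path through $T_n$. Let $Y_n$ and $h_n$ be the set and the number which that proposition associates with $X_n$.

\begin{definition}
A relation $B\subseteq M^d$ is \emph{$n$-open} if there is a relation $R$, r.e.\ in $A_n$, such that
\[
\bar x\in B\iff\text{there is }\sigma\in X_n\text{ with }(\sigma,\bar x)\in R.
\]
\end{definition}

Since $X_n$ is closed under initial segments, we may always assume that $R$ is preserved when $\sigma$ is extended. Projections of $n$-open relations are clearly $n$-open.

\begin{lemma}\label{lem_open}
If $B$ is $n$-open, then both $B$ and its complement are $(n+1)$-open. Moreover, every bounded part of $B$ is definable in $\M$. Every relation which is $\Sigma_{n+1}$-definable in $(\M,G)$ is $n$-open.
\end{lemma}

\begin{proof}
Let $R$ witness that $B$ is $n$-open. There is a computable function $i$ such that
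\[
W^{A_n}_{i(\bar x)}=\{\sigma : (\sigma,\bar x)\in R\}.
\]
Let $\tau\in Y_n$ have last term at least $i(\bar x)$. We claim that
\begin{equation}\label{eq_decide}
\bar x\in B\iff\Gamma_n(\tau)\text{ has an initial segment in }W^{A_n}_{i(\bar x)}.
\end{equation}
The implication from right to left holds because $\Gamma_n(\tau)\in X_n$. Conversely, suppose that some $\sigma\in X_n$ lies in $W^{A_n}_{i(\bar x)}$. The longer of $\sigma$ and $\Gamma_n(\tau)$ is a node of $T_n$ which extends $\Gamma_n(\tau)$ and has an initial segment in this set. So the right-hand side holds by Lemma \ref{lem_basic}(4).

The right-hand side of \eqref{eq_decide} is decidable from $A_{n+1}$. By Proposition \ref{prop_lift}(4), we can take $\tau=\sk_n^{h_n}(\sigma)$ for any $\sigma\in X_{n+1}$ with $|\sigma|\geq i(\bar x)$. Thus $B$ is $(n+1)$-open, as witnessed by the set of pairs $(\sigma,\bar x)$ such that $\sigma\in T_{n+1}$, $|\sigma|\geq i(\bar x)$, and the right-hand side of \eqref{eq_decide} holds for this $\tau$. Negating the last condition gives a witness for the complement of $B$.

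If $\bar x$ ranges over a bounded set, then so does $i(\bar x)$. By Proposition \ref{prop_lift}(2), one $\tau\in Y_n$ works for all these $\bar x$. So \eqref{eq_decide} defines the corresponding part of $B$ in $\M$, with $\tau$ as a parameter.

It remains to prove the last statement. The truth of a $\Delta_0$ formula at $\bar x$ depends only on the members of $G$ below a bound $b$ which is polynomial in $\bar x$ and the parameters. If $\sigma\in X_0$ and $|\sigma|\geq b$, then these members are exactly the initial segments of $\sigma$ with codes below $b$. Hence $\Delta_0$-definable relations are $0$-open, and so are their projections. If all $\Sigma_{n+1}$-definable relations are $n$-open, then all $\Pi_{n+1}$-definable relations are $(n+1)$-open by the first part. Taking projections, so are all $\Sigma_{n+2}$-definable relations.
\end{proof}

\begin{lemma}\label{lem_notruth}
The complement of $A_{n+1}$ is not $n$-open.
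\end{lemma}

\begin{proof}
Suppose that it is, with a witness $R$ which is preserved under extensions of nodes. Since $A_{n+1}$ is r.e.\ in $A_n$, there is an index $i$ such that
\[
W_i^{A_n}=\{\sigma : (\sigma,x)\in R\text{ for some }x\in A_{n+1}\}.
\]
No node of $X_n$ belongs to this set. Choose $\tau\in Y_n$ with last term at least $i$. By Lemma \ref{lem_basic}(4), no node of $T_n$ which extends $\Gamma_n(\tau)$ belongs to $W_i^{A_n}$. It follows that for all $x$,
\[
x\notin A_{n+1}\iff\text{there is }\sigma\in T_n\text{ with }\Gamma_n(\tau)\subseteq\sigma\text{ and }(\sigma,x)\in R.
\]
Indeed, we have just proved the implication from right to left. For the other one, take a sufficiently long $\sigma\in X_n$. As $T_n$ is r.e.\ in $A_n$, the right-hand side defines a set which is r.e.\ in $A_n$. This contradicts Fact \ref{fact_jump}(2).
\end{proof}

\begin{lemma}\label{lem_undef}
For no $m\in\omega$ is the path $X_m$ r.e.\ in $A_m$.
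\end{lemma}

\begin{proof}
Otherwise the set of nodes which are incomparable with some node of $X_m$ is of the form $W_i^{A_m}$. It is disjoint from $X_m$. Choose $\tau\in Y_m$ with last term at least $i$. By Lemma \ref{lem_basic}(4), no node of $T_m$ which extends $\Gamma_m(\tau)$ belongs to $W_i^{A_m}$. However, both $\Gamma_m(\tau)\cat0$ and $\Gamma_m(\tau)\cat1$ lie in $T_m$, by Proposition \ref{prop_lift}(1) and Lemma \ref{lem_basic}(5). At least one of them is incomparable with the node of $X_m$ of the same length. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Item 4 is Proposition \ref{prop_exist}. For the remaining items, let $(\M,G)$ be an arbitrary model of $\PA(\Lang)+\Phi_U$, and keep the notation introduced above.

By Proposition \ref{prop_lift}(1), $q_n\notin A_{n+1}$ for every $n\in\omega$. So $\M\models U$ by Convention \ref{conv_U}. Let $B$ be a set definable in $(\M,G)$, and let $b\in B$. By Lemma \ref{lem_open}, $B\cap[0,b]$ is definable in $\M$, so it has a least element. Thus $(\M,G)$ satisfies the least number principle, and hence full induction. This proves item 1.

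Suppose that $G$ is definable in $\M$. Then $X_0$ is r.e.\ in some $A_m$. Let $n<m$, and assume that $X_n$ is r.e.\ in $A_m$. Since $S_n$ and $\Gamma_n$ are computable in $A_m$, the definitions in Proposition \ref{prop_lift} show that $Y_n$ and $X_{n+1}$ are r.e.\ in $A_m$ as well. After $m$ steps we conclude that $X_m$ is r.e.\ in $A_m$, contrary to Lemma \ref{lem_undef}. This proves item 2.

The first part of item 3 follows from Lemmas \ref{lem_open} and \ref{lem_notruth}. A satisfaction predicate $S$ definable in $(\M,G)$ would be $\Sigma_{n+1}$-definable for some $n$. If $\phi(x)$ is the $\Lang$-formula $x\notin A_{n+1}$, then $S(\qcr{\phi},x)$ would be a $\Sigma_{n+1}$ definition of the complement of $A_{n+1}$. This is impossible by the first part.
\end{proof}

\begin{corollary}
Problem \ref{problem} has a negative answer. Moreover, for the sentence $\Phi$ of Theorem \ref{th_intro}, every completion of $\PA$ has a model with an expansion to $\Phi$ in which no definable set satisfies even the sentential Tarski biconditionals for $\Lang_{\PA}$.
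\end{corollary}

\begin{proof}
For the first statement, expand any countable nonstandard model of $\PA$ to a model of $\Phi$. For the second, let $\M$ be the prime model of the completion, and expand it to $(\M,G)\models\Phi$. Suppose that a set $P$ definable in $(\M,G)$ satisfies the sentential biconditionals.

If $\M=\NN$, then substitution of numerals turns $P$ into a satisfaction predicate, which is impossible. If $\M$ is nonstandard, then by induction the part of $P$ below some nonstandard number is coded by an element of $\M$. This element is definable without parameters. So a parameter-free arithmetical formula satisfies the biconditionals in $\M$, contrary to Tarski's theorem.
\end{proof}

The theorem applies, for instance, when $U$ is the set of arithmetical consequences of ZFC. The countable models of this $U$ are then exactly the arithmetical parts of the countable models of $\PA+\Phi_U$, and the one new axiom is about an inductive predicate from which satisfaction cannot be defined.

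\section{The limits of the main theorem}\label{sec_limits}

\subsection{A weak converse to Tarski's theorem}

The positive results of \cite{lw} say that a theory which imposes a given property must define an object of a given kind. There is a result of this form for undefinability too, but the object is a fast growing function.

\begin{definition}
Let $f\colon M\to M$. We say that $f$ \emph{dominates} $\M$ if, for every function $g$ definable in $\M$, we have $f(x)\geq g(x)$ for all sufficiently large $x$. We say that $f$ \emph{escapes} $\M$ if, for every such $g$, we have $f(x)>g(x)$ for arbitrarily large $x$.
\end{definition}

\begin{proposition}\label{prop_escape}
Let $\Psi$ be an $\Lang_G$-sentence such that $\PA(\Lang_G)+\Psi$ imposes undefinability. Then there is a formula which, in every model $(\M,G)$ of this theory, defines a function that escapes $\M$.
\end{proposition}

\begin{proof}
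Write $\Psi$ as $\forall x_1\exists y_1\dots\forall x_k\exists y_k\,\psi$, where $\psi$ is quantifier-free. Choosing least witnesses, we obtain Skolem functions $f_j(x_1,\dots,x_j)$ for $\Psi$ which are definable in $(\M,G)$. Let $f(x)$ be the maximum of their values on arguments not exceeding $x$.

Suppose that $f$ does not escape $\M$. Since $f$ is bounded on bounded sets, there is a function $g$ definable in $\M$ such that $f(x)\leq g(x)$ for all $x$. Consider the following tree, ordered by restriction. A vertex of height $x$ consists of a subset of $[0,x]$, which interprets $G$, and functions $e_j\colon[0,x]^j\to M$ such that:
\begin{itemize}
\item $e_j(x_1,\dots,x_j)\leq g(\max\{x_1,\dots,x_j\})$;
\item if $x_1,\dots,x_k\leq x$ and $y_j=e_j(x_1,\dots,x_j)$ for all $j$, and if all terms of $\psi$ then have values at most $x$, then $\psi$ holds.
\end{itemize}
This tree is definable in $\M$, and its levels are finite. They are nonempty, because the restrictions of $G$ and of the functions $f_j$ to bounded sets are coded in $\M$. The leftmost infinite branch is definable in $\M$. It gives a definable, and hence inductive, set which satisfies $\Psi$. This contradicts the assumption on $\Psi$.
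\end{proof}

The next observation is a version of the folklore fact that a sufficiently fast growing function computes any given finite jump.

\begin{proposition}\label{prop_dominate}
Let $(\M,G)\models\PA(\Lang_G)$. Then $(\M,G)$ defines a satisfaction predicate for $\M$ if and only if it defines a function which dominates $\M$.
\end{proposition}

\begin{proof}
Let $S$ be a definable satisfaction predicate. Let $f(x)$ be the least $b$ such that, for all $e,p,u\leq x$, if $S(e,\langle p,u,y\rangle)$ holds for some $y$, then it holds for some $y\leq b$. Such a $b$ exists by collection. Suppose that the graph of $g$ is defined by $\phi(\langle p,u,y\rangle)$ with parameter $p$. Then $g(x)\leq f(x)$ whenever $x\geq\max\{\qcr{\phi},p\}$.

Conversely, let $f$ be definable and dominate $\M$. We may assume that $f(x)>x$ for all $x$. By induction, the iterates of $f$ are uniformly definable in $(\M,G)$. Given a formula $\phi(v)$ and a number $x$, put $\phi$ in prenex form and bound its $j$-th quantifier by the $j$-th iterate of $f$ at $x$. Satisfaction for formulae whose quantifiers are bounded by given numbers is definable in $\PA(\Lang)$. Let $S(\qcr{\phi},a)$ say that this bounded formula holds of $a$ for all sufficiently large $x$.

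If $\phi$ is standard, collection gives a function $g$ definable in $\M$ with the following property. For arguments at most $x$, every quantifier in the prenex form of $\phi$ has a witness or a counterexample at most $g(x)$, provided it has one at all. If $x\geq a$ and $f\geq g$ from $x$ on, then the bounds do not change the truth value of $\phi(a)$. Hence $S$ is a satisfaction predicate.
\end{proof}

Thus Problem \ref{problem} asks, in effect, whether the escaping function of Proposition \ref{prop_escape} can always be improved to a dominating one. In models of $\PA(\Lang)+\Phi_U$ it never can.

\subsection{Complexity and cofinality}

\begin{proposition}
If $\Psi$ is a $\Sigma_2$ sentence consistent with $\PA(\Lang_G)$, then $\PA(\Lang_G)+\Psi$ does not impose undefinability.
\end{proposition}

\begin{proof}
Let $(\M,G)$ be a model of this theory, and fix witnesses for the outer existential quantifiers of $\Psi$. The remaining $\Pi_1$ condition says that all initial segments of the characteristic function of $G$ lie in a certain binary tree definable in $\M$. These initial segments are coded in $\M$, so the tree is infinite. Its leftmost infinite branch gives a definable set which satisfies $\Psi$.
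\end{proof}

Recall that $\M$ is \emph{rather classless} if every subset of $M$ whose bounded parts are all definable is itself definable. Every consistent extension of $\PA(\Lang)$ in the language $\Lang$ has a rather classless model of cofinality $\omega_1$ (see \cite[Chapter 2]{ks}). In such a model every inductive set is definable. So the assumption on cofinality cannot be dropped from item 4 of Theorem \ref{th_main}. Even if we do not ask for undefinability, it can be dropped only in the trivial case.

\begin{proposition}\label{prop_all}
Suppose that $\Psi$ is an $\Lang_G$-sentence such that $\PA(\Lang_G)+\Psi$ proves $U$ and every model of $U$ expands to a model of $\PA(\Lang_G)+\Psi$. Then $U$ is finitely axiomatizable over $\PA(\Lang)$.
\end{proposition}

\begin{proof}
Every completion of $U$ has a rather classless model, in which $\Psi$ is satisfied by a definable set. So every completion of $U$ contains a sentence of the form $\exists p\,\Psi[\theta(\cdot,p)/G]$, with $\theta$ an $\Lang$-formula. By compactness, $U$ proves a finite disjunction $\chi$ of such sentences. Conversely, every model of $\PA(\Lang)+\chi$ has an expansion by a definable set which satisfies $\PA(\Lang_G)+\Psi$. Hence it is a model of $U$.
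\end{proof}

\section{Summary and open problems}\label{sec_summary}

The table compares the two properties discussed in the introduction, for theories with full induction and for their nonstandard models. The first row combines Theorem \ref{th_kossak} with Proposition \ref{prop_dominate}. The second combines Theorem \ref{th_main} with Propositions \ref{prop_escape} and \ref{prop_dominate}.

\begin{center}
\begin{tabular}{lccc}
\toprule
 & \multicolumn{3}{c}{Necessarily definable}\\
\cmidrule{2-4}
Imposed property & escaping & dominating & satisfaction\\
 & function & function & predicate\\
\midrule
Recursive saturation & yes & yes & yes\\
Undefinability, by one sentence & yes & no & no\\
\bottomrule
\end{tabular}
\end{center}

We end with three questions.

\begin{enumerate}
\item[Q1] Proposition \ref{prop_exist} uses a cofinal $\omega$-sequence, and rather classless models show that some assumption is necessary. Other models of uncountable cofinality are not covered by either argument.

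\textit{Which models of $\PA$ of uncountable cofinality expand to a model of $\Phi_{\PA}$? Does every model with a partial inductive nonstandard satisfaction class do so?}

\item[Q2] Item 3 of Theorem \ref{th_main} says that $G$ does not lower the complexity of the complete sets of the arithmetical hierarchy. We have not shown this for other definable sets.

\textit{Can the sentence in Theorem \ref{th_intro} be chosen so that, for all $n\geq1$, every set which is definable in $\M$ and $\Sigma_n$-definable in $(\M,G)$ is already $\Sigma_n$-definable in $\M$?}

\item[Q3] Our sentence comes from a purpose-built recursion. Over a stronger base theory there are simpler ways to impose undefinability. For example, over $\PA$ with arithmetical transfinite induction up to $\varepsilon_0$, it suffices to say that $G$ is an infinite descending sequence of notations below $\varepsilon_0$.

\textit{Does this theory, with full induction for $G$, have a model which defines no satisfaction predicate? Is there a combinatorial sentence with the properties listed in Theorem \ref{th_intro}?}
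\end{enumerate}

\end{document}
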